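\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\cR{{\mathcal R}}

\title{\bf A Short Proof of Kerr's Bound for Character Sums over Shifted Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that
$$\Bigl|\sum_{n\le N}\Lambda(n)\chi(n+a)\Bigr|\le q^{5/36+o(1)}N^{5/6}$$
whenever $\chi$ is a primitive character to an arbitrary modulus $q$, $(a,q)=1$ and $N\le q$. This contains a bound of Kerr. The proof does not use the Burgess bound for short sums or the sixth moment behind it. Their place is taken by Parseval's identity and the pigeonhole principle.
\end{abstract}

\section{Introduction}

Throughout, $\chi$ is a primitive character modulo an integer $q>1$, and $a$ is an integer with $(a,q)=1$. We study the sum
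$$S_a(q;N)=\sum_{n\le N}\Lambda(n)\chi(n+a),$$
in which $\Lambda$ denotes the von Mangoldt function.

When $q$ is prime, Karatsuba~\cite{Kar} found cancellation in this sum for $N>q^{1/2+\varepsilon}$, and Rakhmonov~\cite{Rakh3} has reached the same range for cubefree $q$. For arbitrary $q$, Rakhmonov's range $N>q^{1+\varepsilon}$~\cite{Rakh1} was widened to $N>q^{8/9+\varepsilon}$ by Friedlander, Gong and Shparlinski~\cite{FGS}. Kerr~\cite[Theorem~1]{Kerr} then gave the bound
\begin{equation}\label{eq:Kerr}
|S_a(q;N)|\le\left(Nq^{-1/24}+q^{5/42}N^{6/7}\right)q^{o(1)},\qquad N\le q,
\end{equation}
which saves a power of $q$ once $N>q^{5/6+\varepsilon}$. Rakhmonov~\cite{Rakh2} also obtained cancellation in this range. A later paper of Kerr~\cite{Kerr2} reaches $N\ge q^{3/4+\varepsilon}$, a range that we do not treat. Our purpose is to give a short proof of~\eqref{eq:Kerr}, and the argument yields a little more.

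\begin{theorem}\label{thm:main}
If $N\le q$, then
$$|S_a(q;N)|\le q^{5/36+o(1)}N^{5/6}.$$
\end{theorem}

To deduce~\eqref{eq:Kerr}, write
$$q^{5/36}N^{5/6}=N(q^{5/6}/N)^{1/6},\qquad q^{5/42}N^{6/7}=N(q^{5/6}/N)^{1/7}.$$
For $N\ge q^{5/6}$ the first quantity is at most the second. For $N<q^{5/6}$ both exceed $N$, so that both bounds are trivial.

As in~\cite{FGS,Kerr}, Vaughan's identity leads to linear and bilinear sums. The linear sums are
\begin{equation}\label{eq:linear}
\sum_{\substack{k\le U\\(k,q)=1}}\Bigl|\sum_{\substack{\ell\le N/k\\(\ell,q)=1}}\chi(\ell+a\overline k)\Bigr|,
\end{equation}
where $k\overline k\equiv1\pmod q$, and the inner sums may be as short as $q^{1/3+\varepsilon}$. Most of~\cite{Kerr} (Lemmas~5--18) is spent on bounding each inner sum separately, by reworking Burgess's method~\cite{Burg1,Burg3}, including the difficult case $r=3$, along arithmetic progressions. We use the average over $k$ instead. A pigeonhole argument shows that the intervals starting at the points $a\overline k$ do not overlap much, and a second moment then suffices (Lemma~\ref{lem:linear}). The only property of $\chi$ needed to bound~\eqref{eq:linear} is the size of its Gauss sums.

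We also choose the parameters in Vaughan's identity so that all the remaining terms lie in one range, where H\"older's inequality and a fourth moment apply (Lemma~\ref{lem:bilinear}). This removes the mixed character sums used in~\cite{Kerr}, whose stated bound fails for some moduli (see the remark in Section~\ref{sec:bilinear}). We prove the fourth moment bound in full, so the only deep result that we quote is Weil's bound to a prime modulus.

The individual tools are known. The pigeonhole argument is Heath-Brown's~\cite{HB1}, in the form applied to modular hyperbolas by Cilleruelo and Garaev~\cite{CG}. Related counts are used for bilinear forms with Kloosterman sums in~\cite{KSWX,Shp}. Moments of shifted character sums go back to Davenport and Erd\H os~\cite{DE}, and the second moment was applied to well-spaced intervals by Gallagher and Montgomery~\cite{GM}; see also~\cite{HB2}. The fourth moment bound is due to Burgess~\cite{Burg1}, and its application to bilinear sums is standard (compare~\cite{Kar,Rakh2}). What appears to be new is Lemma~\ref{lem:linear} and the resulting route to Theorem~\ref{thm:main}.

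\section{Preliminaries}

We put $e(z)=e^{2\pi iz}$, and write $\mu$ for the M\"obius function, $\tau(n)$ for the number of divisors of $n$ and $\omega(n)$ for the number of its distinct prime factors. A factor $q^{o(1)}$ is $O_\varepsilon(q^\varepsilon)$ for every $\varepsilon>0$, uniformly in all other parameters. The bound $2^{\omega(n)}\le\tau(n)\ll_\varepsilon n^\varepsilon$ is used without comment.

We need three standard results. The first is Vaughan's identity~\cite{Vau}; see also~\cite[Section~13.4]{IK}.

\begin{lemma}\label{lem:Vau}
If $U,V\ge1$ and $UV\le N$, then every arithmetic function $f$ satisfies
$$\sum_{n\le N}\Lambda(n)f(n)=\Sigma_1+\Sigma_2-\Sigma_3+\Sigma_4,$$
with
\begin{align*}
\Sigma_1&=\sum_{n\le U}\Lambda(n)f(n),&
\Sigma_2&=\sum_{k\le V}\mu(k)\sum_{\ell\le N/k}f(k\ell)\log\ell,\\
\Sigma_3&=\sum_{k\le UV}c_k\sum_{\ell\le N/k}f(k\ell),&
\Sigma_4&=\sum_{U<k\le N/V}\Lambda(k)\sum_{\ell\le N/k}b_\ell f(k\ell).
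\end{align*}
Here
$$c_k=\sum_{\substack{uv=k\\u\le U,\ v\le V}}\Lambda(u)\mu(v),\qquad b_\ell=\sum_{\substack{v\mid\ell\\v>V}}\mu(v),$$
so that $|c_k|\le\log k$ and $|b_\ell|\le\tau(\ell)$.
\end{lemma}

The second records two consequences of primitivity~\cite[Theorems~9.4 and~9.7]{MV}.

\begin{lemma}\label{lem:prim}
The sum of $\chi$ over any coset of a nonzero additive subgroup of $\Z/q\Z$ is zero. Moreover, for every integer $h$,
$$\Bigl|\sum_{x=1}^q\chi(x)e(hx/q)\Bigr|\le q^{1/2}.$$
\end{lemma}

The third is a case of Weil's bound~\cite[Theorem~11.23]{IK}.

\begin{lemma}\label{lem:Weil}
Suppose that $q=p$ is prime. If $Q\in\mathbb F_p[x]$ has $m$ distinct roots in $\overline{\mathbb F}_p$, at least one of them simple, then
$$\Bigl|\sum_{x=1}^p\chi(Q(x))\Bigr|\le(m-1)p^{1/2}.$$
\end{lemma}

\section{Linear Character Sums}

We first bound the overlap of the intervals in~\eqref{eq:linear}.

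\begin{lemma}\label{lem:count}
Suppose that $1\le U\le N\le q\le NU$. For an integer $x$, let $\nu(x)$ count the pairs of positive integers $k,\ell$ with
$$k\le U,\qquad k\ell\le N,\qquad (k,q)=1,\qquad \ell+a\overline k\equiv x\pmod q.$$
Then $\nu(x)\le(NU/q)^{1/2}q^{o(1)}$.
\end{lemma}

\begin{proof}
Put $T=(qU/N)^{1/2}$, so that $1\le T<q$. By Dirichlet's approximation theorem there are integers $t,r$ with
$$1\le t\le T,\qquad |r|\le q/T,\qquad tx\equiv r\pmod q.$$
A pair counted by $\nu(x)$ has $k(x-\ell)\equiv a\pmod q$. Hence the integer $w=k(r-t\ell)$ satisfies
$$w\equiv at\pmod q,\qquad |w|\le Uq/T+TN=2(qNU)^{1/2}.$$
This leaves at most $1+4(NU/q)^{1/2}\le5(NU/q)^{1/2}$ values of $w$. None of them is zero, since $(a,q)=1$ and $1\le t<q$. Given $w$, there are therefore at most $q^{o(1)}$ choices for its divisor $k$, and $w$ and $k$ determine $\ell$.
\end{proof}

\begin{lemma}\label{lem:linear}
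Suppose that $1\le U\le N\le q\le NU$. For any intervals $I_k\subseteq[1,N/k]$,
$$\sum_{\substack{k\le U\\(k,q)=1}}\Bigl|\sum_{\substack{\ell\in I_k\\(\ell,q)=1}}\chi(k\ell+a)\Bigr|\le q^{1/6+o(1)}(NU)^{1/2}.$$
\end{lemma}

\begin{proof}
We take out the factor $\chi(k)$ and detect $(\ell,q)=1$ with the M\"obius function. It is then enough to prove the same bound, for each $d\mid q$, for
$$W_d=\sum_{\substack{k\le U\\(k,q)=1}}\Bigl|\sum_{\substack{\ell\in I_k\\d\mid\ell}}\chi(\ell+a\overline k)\Bigr|.$$
Let $Y=\lceil q^{1/6}(N/U)^{1/2}\rceil$, so that $UY\le2q^{1/6}(NU)^{1/2}$. If $dY>q$, each inner sum has at most $N/d<Y$ terms, and $W_d\le UY$. So assume that $dY\le q$.

For $1\le y\le Y$, replacing $\ell$ by $\ell+dy$ in the summand changes an inner sum by at most $2Y$. Averaging over $y$ gives
\begin{equation}\label{eq:shift}
W_d\le\frac1Y\sum_{x=1}^q\nu(x)\Bigl|\sum_{y=1}^Y\chi(x+dy)\Bigr|+2UY.
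\end{equation}
Since $\sum_{x=1}^q\nu(x)\le\sum_{k\le U}N/k\le Nq^{o(1)}$, Lemma~\ref{lem:count} shows that
$$\sum_{x=1}^q\nu(x)^2\le N^{3/2}U^{1/2}q^{-1/2+o(1)}.$$
The numbers $d,2d,\dots,Yd$ are distinct modulo $q$, so Parseval's identity and Lemma~\ref{lem:prim} give
$$\sum_{x=1}^q\Bigl|\sum_{y=1}^Y\chi(x+dy)\Bigr|^2\le\sum_{h=1}^q\Bigl|\sum_{y=1}^Ye(hdy/q)\Bigr|^2=qY.$$
Applying the Cauchy--Schwarz inequality in~\eqref{eq:shift}, we conclude that
$$W_d\le Y^{-1/2}N^{3/4}U^{1/4}q^{1/4+o(1)}+2UY\le q^{1/6+o(1)}(NU)^{1/2},$$
as required.
\end{proof}

\section{The Fourth Moment}

Lemmas~\ref{lem:complete} and~\ref{lem:moment} below are forms of results of Burgess~\cite[Lemmas~7 and~8]{Burg1}. We give a direct proof, which treats even and odd powers of a prime together by Weyl differencing.

\subsection{A vanishing lemma}

In this subsection $q$ is a power of a prime $p$. Put $P=p$ if $p$ is odd and $P=4$ if $p=2$, and suppose that $P\mid q$. For a residue class $X$ modulo $P$, a sum over $x\in X$ runs over the $q/P$ residues modulo $q$ that lie in $X$.

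Let $\cR_X$ be the ring of quotients $u/w$ with $u,w\in\Z[x]$ and $p\nmid w(x)$ on $X$. It is closed under differentiation, and the values of its elements on $X$ can be reduced modulo $q$. For $H=u/w\in\cR_X$ and an integer $h$ divisible by $P$,
\begin{equation}\label{eq:Taylor}
H(x+h)=H(x)+hH'(x)+h^2E_h(x),\qquad E_h\in\cR_X,
\end{equation}
as one sees on using the common denominator $w(x+h)w(x)^2$. In particular, each element of $\cR_X$ is constant modulo $P$ on $X$.

\begin{lemma}\label{lem:vanish}
Let $H\in\cR_X$ satisfy $H'\not\equiv0\pmod P$ on $X$, and let $D$ be an integer with $(D,q)P^2\mid q$. Then
$$\sum_{x\in X}\chi(1+DH(x))=0.$$
\end{lemma}

\begin{proof}
Put $s=q/((D,q)P)$ and $D_0=D/(D,q)$. Then $P\mid s$, $q\mid Ds^2$ and $p\nmid D_0$. By~\eqref{eq:Taylor},
$$1+DH(x+sz)\equiv1+DH(x)+D_0H'(x)z\,q/P\pmod q.$$
As $z$ runs from $1$ to $P$, the last term covers a nonzero subgroup of $\Z/q\Z$ uniformly. Hence $\sum_{z=1}^P\chi(1+DH(x+sz))=0$ by Lemma~\ref{lem:prim}. Summing this over $x\in X$ gives $P$ times the sum in the statement.
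\end{proof}

\subsection{Complete sums}

We return to an arbitrary modulus $q$.

\begin{lemma}\label{lem:complete}
For integers $v_1,\dots,v_4$, put $A=(v_1-v_2)(v_1-v_3)(v_1-v_4)$ and
$$f_1(x)=(x+v_1)(x+v_2),\qquad f_2(x)=(x+v_3)(x+v_4).$$
Then the sum $J=\sum_{x=1}^q\chi(f_1(x))\overline\chi(f_2(x))$ satisfies
$$|J|\le6^{\omega(q)}q^{1/2}(A,q).$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $q$ is a power of a prime $p$. If $q=p$, the bound is trivial when $p\mid A$. When $p\nmid A$, it follows from Lemma~\ref{lem:Weil} with $Q=f_1f_2^{r-1}$, where $r$ is the order of $\chi$, because $-v_1$ is a simple root.

Now let $p^2\mid q$, and let $d$ be the greatest common divisor of $q$ and the coefficients of $f_1-f_2$. Evaluating $f_1-f_2$ at $-v_1$ shows that $d\mid A$, so it suffices to prove $|J|\le6dq^{1/2}$. If $dP^2\nmid q$, then either $p=2$ and $q\le8d$, or $p$ is odd and $p^2\le q\le dp$. In both cases $q\le8d^2$, and the trivial bound $|J|\le q$ is enough.

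We may thus assume that $dP^2\mid q$. Then $f_1-f_2=dg$, where $g=\alpha x+\beta$ and $p$ does not divide both $\alpha$ and $\beta$. Put
$$G=g/f_2,\qquad R=f_1/f_2=1+dG,\qquad F=\alpha f_2-gf_2',$$
so that
$$G'=F/f_2^2,\qquad F'=-2g.$$
We have $J=\sum_XJ_X$, where $X$ runs over the classes modulo $P$ on which $p\nmid f_1f_2$, and $J_X=\sum_{x\in X}\chi(R(x))$. By Lemma~\ref{lem:vanish}, $J_X=0$ unless $F\equiv0\pmod P$ on $X$. There are at most four such classes. This is clear for $p=2$, while for odd $p$ the polynomial $F$ has degree at most two and is nonzero modulo $p$, since $F'=-2g$.

Fix such a class $X$. On it $p\nmid g$, for otherwise $p$ would divide $\alpha f_2=F+gf_2'$, hence $\alpha$, and hence also $\beta$. Applying~\eqref{eq:Taylor} to $G$, we get
$$|J_X|^2=\sum_{\substack{1\le h\le q\\P\mid h}}\sum_{x\in X}\chi\left(\frac{R(x+h)}{R(x)}\right)
=\sum_{\substack{1\le h\le q\\P\mid h}}\sum_{x\in X}\chi(1+dhH_h(x)),$$
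where $H_h=(G'+hE_h)/R\in\cR_X$. Since $h$, $F$ and $G'$ all vanish modulo $P$ on $X$, we have there
$$H_h'\equiv\frac{G''}{R}\equiv\frac{-2g}{f_1f_2}\not\equiv0\pmod P.$$
By Lemma~\ref{lem:vanish} with $D=dh$, the inner sum vanishes unless $h$ is a multiple of $pq/(dP^2)$. There are at most $dP^2/p$ such $h$, and each contributes at most $q/P$. Therefore $|J_X|^2\le dqP/p\le2dq$, and $|J|\le4(2dq)^{1/2}\le6dq^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:moment}
If $L\ge1$ and $|\gamma_\ell|\le1$, then
$$\sum_{x=1}^q\Bigl|\sum_{\ell\le L}\gamma_\ell\chi(x+\ell)\Bigr|^4\le\left(qL^2+q^{1/2}L^4\right)q^{o(1)}.$$
\end{lemma}

\begin{proof}
The left side is at most the sum of $|J|$ over $1\le v_1,\dots,v_4\le L$. There are at most $3L^2$ quadruples in which every entry is repeated, and each contributes at most $q$. In any other quadruple some entry differs from the other three. As $|J|$ is unchanged by exchanging $v_1$ with $v_2$, or $f_1$ with $f_2$, we may take this entry to be $v_1$ at the cost of a factor $4$. Then $A\ne0$, and
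$$\sum_{\substack{v_1,\dots,v_4\le L\\A\ne0}}(A,q)\le L\Bigl(2\sum_{1\le t\le L}(t,q)\Bigr)^3\le8L^4\tau(q)^3.$$
Lemma~\ref{lem:complete} completes the proof.
\end{proof}

\section{Bilinear Character Sums}\label{sec:bilinear}

\begin{lemma}\label{lem:bilinear}
Suppose that $1\le U\le Z\le N\le q$ and $|\beta_\ell|\le1$. Then
$$\sum_{\substack{U<k\le Z\\(k,q)=1}}\Bigl|\sum_{\ell\le N/k}\beta_\ell\chi(k\ell+a)\Bigr|
\le\left(q^{1/8}NU^{-1/4}+q^{1/4}N^{1/2}Z^{1/4}\right)q^{o(1)}.$$
\end{lemma}

\begin{proof}
It is enough to bound the sum over a range $K<k\le2K$ with $U\le K\le Z$. Put $L=N/K$ and
$$B(x,\theta)=\sum_{\ell\le L}\beta_\ell e(\ell\theta)\chi(x+\ell).$$
For $k$ in this range with $(k,q)=1$, orthogonality gives
\begin{align*}
\Bigl|\sum_{\ell\le N/k}\beta_\ell\chi(k\ell+a)\Bigr|
&=\Bigl|\int_{-1/2}^{1/2}B(a\overline k,\theta)\sum_{1\le j\le N/k}e(-j\theta)\,d\theta\Bigr|\\
&\le\int_{-1/2}^{1/2}|B(a\overline k,\theta)|\min(L,|\theta|^{-1})\,d\theta.
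\end{align*}
The weight $\min(L,|\theta|^{-1})$ has integral $O(\log 2L)$. Since $K\le q$, the residues $a\overline k$ are distinct. So for each $\theta$, H\"older's inequality and Lemma~\ref{lem:moment} give
\begin{align*}
\sum_{\substack{K<k\le2K\\(k,q)=1}}|B(a\overline k,\theta)|
&\le(2K)^{3/4}\Bigl(\sum_{x=1}^q|B(x,\theta)|^4\Bigr)^{1/4}\\
&\le\left(q^{1/4}N^{1/2}K^{1/4}+q^{1/8}NK^{-1/4}\right)q^{o(1)}.
\end{align*}
We integrate over $\theta$ and use $U\le K\le Z$.
\end{proof}

\begin{remark}
The bilinear estimate in~\cite{Kerr} rests on Lemma~20 there, which asserts that
$$\Bigl|\sum_{\substack{n=1\\(n,q)=1}}^q\chi(1+b\overline n)e(\lambda n/q)\Bigr|\le(b,q)q^{1/2+o(1)}.$$
This fails for $q=p^3$ and $b=2$, with $p$ a large prime. The map
$$z\mapsto\frac{1+pz}{1-pz}\equiv1+2pz+2p^2z^2\pmod{p^3}$$
is a homomorphism from $\Z/p^2\Z$ to $(\Z/p^3\Z)^*$. Its composition with $\chi$ is therefore $e(-\lambda z/p^2)$ for some $\lambda$, and $p\nmid\lambda$ by primitivity. With this $\lambda$, the $p^2$ terms with $n=-1+pz$ are all equal. The other nonzero terms cancel, because replacing $n$ by $n+p^2y$ multiplies a term by $e(\lambda y(n+1)^2\overline{n(n+2)}/p)$. The sum thus has absolute value $q^{2/3}$. No such sums occur in our argument.
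\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $q^{5/6}\le N\le q$. Let $f(n)=\chi(n+a)$ if $(n,q)=1$, and $f(n)=0$ otherwise. Powers of primes dividing $q$ contribute at most $\omega(q)\log N$ to $S_a(q;N)$, so it suffices to bound $\sum_{n\le N}\Lambda(n)f(n)$. We apply Lemma~\ref{lem:Vau} with
$$U=N^{2/3}q^{-1/18},\qquad V=N^{1/6}q^{1/36}.$$
Then $1\le V\le q^{1/2}\le U\le N$ and $NU\ge q$. Also $UV^2=N$, so the ranges of $k$ in $\Sigma_3$ and $\Sigma_4$ end at the same point
$$Z=UV=N/V=N^{5/6}q^{-1/36}.$$
Write $\Delta=q^{5/36}N^{5/6}$. Trivially $|\Sigma_1|\le U\log U\le\Delta q^{o(1)}$.

\subsection{The terms with $k\le U$}

These are the whole of $\Sigma_2$ and part of $\Sigma_3$. In $\Sigma_2$ we remove the logarithm by writing
$$\sum_{\ell\le N/k}f(k\ell)\log\ell=\int_1^N\sum_{w\le\ell\le N/k}f(k\ell)\,\frac{dw}{w}.$$
By Lemma~\ref{lem:linear}, the terms with $k\le U$ contribute at most
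$$q^{1/6+o(1)}(NU)^{1/2}=\Delta q^{o(1)}.$$

\subsection{The terms with $U<k\le Z$}

These are the rest of $\Sigma_3$ and the whole of $\Sigma_4$. All their coefficients are at most $q^{o(1)}$ in absolute value, and the condition $(\ell,q)=1$ can be absorbed into $\beta_\ell$. By Lemma~\ref{lem:bilinear} they contribute at most
$$\left(q^{1/8}NU^{-1/4}+q^{1/4}N^{1/2}Z^{1/4}\right)q^{o(1)}.$$

\subsection{Conclusion}

With our choice of $U$ and $Z$ we have $q^{1/8}NU^{-1/4}=\Delta$ and
$$q^{1/4}N^{1/2}Z^{1/4}=q^{35/144}N^{17/24}=\Delta\,(q^{5/6}/N)^{1/8}\le\Delta.$$
Hence $|S_a(q;N)|\le\Delta q^{o(1)}$, which proves Theorem~\ref{thm:main} and with it~\eqref{eq:Kerr}.\qed

\end{document}
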